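# The time-dependent attractor of the oscillon equation is planar: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Plinio, Duane and Temam proved that the periodic oscillon equation $u_{tt}+Hu_t-e^{-2Ht}u_{xx}+V'(u)=0$ has a regular time-dependent global attractor whose sections have finite fractal dimension. We give a short, elementary proof by identifying the attractor. At every time it is the global attractor of the ordinary differential equation $y''+Hy'+V'(y)=0$. It therefore consists of spatially constant states and has dimension at most 2. The proof uses the energy inequality, Gronwall's lemma and the Arzelà–Ascoli theorem, and it needs no polynomial growth condition on $V$.

## 1. The known result and the new one

### Setting

Let $H>0$, $\mathbb T=\mathbb R/\mathbb Z$ and $\varphi=V'$. We study

$$u_{tt}+Hu_t-e^{-2Ht}u_{xx}+\varphi(u)=0,\qquad x\in\mathbb T. \tag{1}$$

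A solution on a time interval $I$ is a distributional solution in $C(I;H^1)\cap C^1(I;L^2)$. The solution map is $S(t,s):(u(s),u_t(s))\mapsto(u(t),u_t(t))$, for $s\le t$.

Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb T)$, and $\bar f=\int_0^1f\,dx$. Fix $q\ge2$. As in [1], put $X_t=H^1(\mathbb T)\times L^2(\mathbb T)$ and $Y_t=H^2(\mathbb T)\times H^1(\mathbb T)$, with the norms and energy

$$
\begin{aligned}
\|(u,v)\|_{X_t}&=e^{-Ht}\|u_x\|+\|u\|_{L^q}+\|v\|,\\
\|(u,v)\|_{Y_t}&=e^{-Ht}\|u_{xx}\|+\|u\|_{L^q}+\|v_x\|+\|v\|,\\
\mathcal E_t(u,v)&=e^{-2Ht}\|u_x\|^2+\tfrac2q\|u\|_{L^q}^q+\|u\|^2+\|v\|^2 .
\end{aligned}
$$

The norm of a set is the supremum of the norms of its elements. The following definitions are those of [1].

- A family $\mathcal B(t)\subset X_t$ is *pullback-bounded* if $\sup_{s\le t}\|\mathcal B(s)\|_{X_s}<\infty$ for every $t$.
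- A *global attractor* is a family of compact sets $\mathcal A(t)\subset X_t$ such that $S(t,s)\mathcal A(s)=\mathcal A(t)$ for $s\le t$, and
$$\lim_{s\to-\infty}\operatorname{dist}_{X_t}\big(S(t,s)\mathcal B(s),\mathcal A(t)\big)=0$$
for every $t$ and every pullback-bounded $\mathcal B$. Here dist is the Hausdorff semidistance.
- An *absorber* is a pullback-bounded family $\mathbb A$ such that, for every $t$ and every pullback-bounded $\mathcal B$, we have $S(t,s)\mathcal B(s)\subset\mathbb A(t)$ for all sufficiently negative $s$. Its $\omega$-limit is
$$\omega_{\mathbb A}(t)=\bigcap_{\tau\le t}\overline{\bigcup_{s\le\tau}S(t,s)\mathbb A(s)}.$$

### Previous work

The hypothesis of [1] is the following.

**(H)** $V\in C^2(\mathbb R)$, $V(0)=\varphi(0)=0$, and
$$a_0|y|^{q-2}-a_1\le\varphi'(y)\le a_2|y|^{q-2}+a_3,$$
where $a_0,a_2>0$ and $a_1,a_3\ge0$, with $a_0>a_1$ if $q=2$.

**Theorem A** (Di Plinio–Duane–Temam [1, Theorems 3.2, 4.1 and 6.1]). *Assume (H). For some $R_{\mathbb A}$, the sets $\mathbb A(t)=\{\mathcal E_t\le R_{\mathbb A}\}$ form an absorber. The family $\mathcal A=\omega_{\mathbb A}$ is the unique pullback-bounded global attractor, and $\|\mathcal A(t)\|_{Y_t}^2\le h(t)$.*

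*If also $\varphi\in C^2$ and $|\varphi''(y)|\le c(1+|y|^{\max\{q-3,0\}})$, then the fractal (upper box-counting) dimension satisfies $\dim_{X_t}\mathcal A(t)\le h_1(t)$. Here $h$ and $h_1$ are increasing functions determined by the parameters.*

The proof in [1] has four parts:

1. an abstract existence theorem based on the Kuratowski measure of noncompactness;
2. an exponential dissipative estimate for a modified energy;
3. a splitting of solutions into a decaying part and a part bounded in $H^2\times H^1$;
4. a second splitting, for differences of solutions, combined with an iterated covering argument.

The same authors later treated a three-dimensional Dirichlet problem in this framework [2]. Conti, Pata and Temam [3] streamlined and generalized the abstract theory in part 1. Applying their theory still requires proving asymptotic compactness for the equation at hand. Fractional variants are studied in [4]. I know of no simpler proof of Theorem A in the literature, and of no earlier identification of the attractor beyond the case $a_1=0$, where [1, §5.1] shows that it is $\{0\}$.

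### What is new

We assume only the following.

**(V)** $V\in C^1(\mathbb R)$, $\varphi=V'$ is locally Lipschitz, $V(y)\to+\infty$ as $|y|\to\infty$, and $Z=\{y:\varphi(y)=0\}$ is bounded.

Identify $\mathbb R^2$ with the pairs of constant functions in $X_t$. The spatially constant solutions of (1) are the solutions of

$$y''+Hy'+\varphi(y)=0. \tag{2}$$

Call a solution of (2) *bounded* if both $y$ and $y'$ are bounded, and define

$$K=\{(y(0),y'(0)):\ y\text{ is a bounded solution of (2) on }\mathbb R\}.$$

The set $Z$ is compact, and it is nonempty because $V$ attains its minimum. Put

$$G(a,b)=\tfrac12b^2+V(a),\qquad D=\{G\le\max\nolimits_ZV\},\qquad \rho=\max_{(a,b)\in D}(|a|+|b|).$$

By (V), all sublevel sets of $G$, including $D$, are compact.

**Theorem B.** *Assume (V). Then (1) is well posed for all $t\ge s$, and $\mathcal A(t)\equiv K$ is its unique pullback-bounded global attractor. Moreover:*

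*(a) The sets $\{\mathcal E_t\le R\}$ form an absorber whenever $R>\max_K\mathcal E_0$. Every absorber $\mathbb A$ satisfies $\omega_{\mathbb A}(t)=K$ for all $t$.*

*(b) $\mathcal A(t)\subset Y_t$ and $\|\mathcal A(t)\|_{Y_t}\le\rho$ for all $t$.*

*(c) $\dim_{X_t}\mathcal A(t)\le2$ for all $t$.*

**Theorem B implies Theorem A.** Integrating (H) once and twice gives

$$\operatorname{sgn}(y)\,\varphi(y)\ge\tfrac{a_0}{q-1}|y|^{q-1}-a_1|y|,$$

$$\tfrac{a_0}{q(q-1)}|y|^q-\tfrac{a_1}2y^2\le V(y)\le\tfrac{a_2}{q(q-1)}|y|^q+\tfrac{a_3}2y^2 .$$

Both lower bounds tend to $+\infty$ with $|y|$, so (V) holds. These inequalities also bound $Z$, then $\max_ZV$, and then $\rho$, in terms of $q,a_0,\dots,a_3$ alone. Thus Theorem A holds with $h(t)$ and $h_1(t)$ replaced by the constants $\rho^2$ and $2$, and without any assumption on $\varphi''$.

**The idea.** Data of bounded $X_s$-norm have $\|u_x(s)\|=O(e^{Hs})$. The nonlinearity can amplify the nonconstant part of the solution only at a rate $O(e^{Ht})$, and this rate is integrable at $-\infty$. So the nonconstant part stays $O(e^{Hs})$ up to any fixed time. When $s\to-\infty$, only the ODE remains. None of the four parts listed above is needed, and we use no result of [1]–[4].

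The individual tools are classical. Subtracting the mean and using Poincaré's inequality is the standard way to reduce an equation with large diffusion to an ODE. See Conway–Hoff–Smoller [5], and see [6] for large diffusion in damped wave equations. The mean is also separated in [1, §6], in order to estimate differences of solutions. Lemma 1 below is the usual LaSalle argument for a gradient system [7]. The final limit is taken as in Markus's theory of asymptotically autonomous equations [8].

## 2. Three standard facts

**Oscillation.** For $f\in H^1(\mathbb T)$ we have $\max f-\min f\le\int_0^1|f_x|\,dx\le\|f_x\|$. Hence

$$\|f-\bar f\|_\infty\le\|f_x\|,\qquad \|f\|_\infty\le\min|f|+\|f_x\|. \tag{3}$$

**Local well-posedness.** In the conformal time $\eta=-e^{-Ht}/H<0$, equation (1) becomes

$$u_{\eta\eta}-u_{xx}=-(H\eta)^{-2}\varphi(u).$$

The free wave equation generates a $C_0$-group on $H^1\times L^2$. By (3), the map $u\mapsto\varphi(u)$ from $H^1$ to $L^2$ is Lipschitz on bounded sets. The contraction principle applied to Duhamel's formula [9, §6.1] therefore gives a unique local solution. It depends continuously on the data and can be continued as long as its $H^1\times L^2$ norm stays bounded.

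**The linear energy identity.** Suppose that $w\in C(I;H^1)\cap C^1(I;L^2)$ satisfies $w_{tt}+Hw_t-e^{-2Ht}w_{xx}=g$, with $g\in C(I;L^2)$. Then

$$N_w:=\|w_x\|^2+e^{2Ht}\|w_t\|^2\qquad\text{satisfies}\qquad N_w'=2e^{2Ht}\langle g,w_t\rangle. \tag{4}$$

To see this, multiply the equation by $2e^{2Ht}w_t$ and integrate in $x$. This is legitimate for the partial Fourier sums of $w$, which are smooth in $x$ and $C^2$ in $t$. The identity, integrated in time, passes to the limit by dominated convergence.

## 3. Proof of Theorem B

### The ODE

**Lemma 1.** *Equation (2) generates a semiflow $(\psi_\tau)_{\tau\ge0}$ on $\mathbb R^2$ with bounded forward orbits. The set $K$ is compact, $Z\times\{0\}\subset K\subset D$, and $\psi_\tau K=K$ for all $\tau\ge0$.*

*Proof.* Along solutions of (2),

$$\frac d{dt}G(y,y')=-H(y')^2. \tag{5}$$

So solutions exist and are bounded in forward time. Time translates of bounded solutions are bounded solutions, which gives $\psi_\tau K=K$. The constant solutions give $Z\times\{0\}\subset K$.

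Let $y$ be a bounded solution on $\mathbb R$. Then $y'$ is square integrable by (5) and Lipschitz by (2), so $y'(t)\to0$ as $t\to-\infty$. The mean value theorem gives $t_n\in(-n-1,-n)$ with
$$y''(t_n)=y'(-n)-y'(-n-1)\to0.$$
By (2), $\varphi(y(t_n))\to0$. Along a subsequence, therefore, $y(t_n)\to a\in Z$, and (5) gives
$$G(y(0),y'(0))\le\lim_n G(y(t_n),y'(t_n))=V(a).$$
This proves $K\subset D$.

By invariance, $K\subset\bigcap_{\tau\ge0}\psi_\tau(D)$. Conversely, the solution through a point of this intersection exists and lies in $D$ at all negative times, so the point belongs to $K$. Thus $K$ is an intersection of compact sets. ∎

### The PDE

**Lemma 2.** *Given $T\in\mathbb R$ and $R>0$, there is a constant $C$ with the following property. If $s\le T$ and $\|(u(s),u_t(s))\|_{X_s}\le R$, then the solution $u$ exists on $[s,T]$. On this interval, $m=\bar u$ and $w=u-m$ satisfy*

$$|m|+|m'|\le C,\qquad N_w\le Ce^{2Hs},\qquad |m''+Hm'+\varphi(m)|\le Ce^{Hs}. \tag{6}$$

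*Proof.* The constants below depend on $T,R,H,V$, but not on $s$ or on the data.

*Step 1: a uniform bound.* Let
$$\Phi=\tfrac12e^{-2Ht}N_u+\int_0^1V(u)\,dx=\tfrac12e^{-2Ht}\|u_x\|^2+\tfrac12\|u_t\|^2+\int_0^1V(u)\,dx .$$
Identity (4) with $g=-\varphi(u)$ gives $\Phi'=-He^{-2Ht}N_u\le0$. By (3), $\|u(s)\|_\infty\le R+Re^{HT}$. Hence $\Phi(t)\le\Phi(s)\le C_1$ as long as the solution exists.

Since $V$ is bounded below and $t\le T$, this bounds $\|u_t\|$ and $\|u_x\|$. It also gives $\min_xV(u(x,t))\le C_1$. This bounds $\min_x|u(x,t)|$, because $V\to+\infty$ at infinity. Using (3) again, we get
$$\|u\|_\infty+\|u_x\|+\|u_t\|\le C_2 .$$
So the solution exists on $[s,T]$, and the first estimate in (6) holds.

*Step 2: the nonconstant part stays small.* Let $L$ be a Lipschitz constant of $\varphi$ on $[-C_2,C_2]$, and put $f=\varphi(u)-\varphi(m)$. By (3),
$$|\bar f|\le\|f\|\le L\|w\|\le L\|w_x\| .$$
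Averaging (1) over $\mathbb T$, and subtracting the result from (1), gives
$$m''+Hm'+\varphi(m)=-\bar f,\qquad w_{tt}+Hw_t-e^{-2Ht}w_{xx}=\bar f-f .$$
Since $w_t$ has mean zero, (4) yields
$$N_w'=-2e^{2Ht}\langle f,w_t\rangle\le Le^{Ht}\cdot2\|w_x\|\big(e^{Ht}\|w_t\|\big)\le Le^{Ht}N_w .$$
Now $N_w(s)\le N_u(s)\le R^2e^{2Hs}$ and $\int_{-\infty}^Te^{Ht}\,dt=e^{HT}/H$. Gronwall's lemma therefore gives
$$N_w(t)\le R^2\exp\big(Le^{HT}/H\big)\,e^{2Hs}\qquad(s\le t\le T).$$
This is the second estimate in (6). The third follows from $|\bar f|\le LN_w^{1/2}$. ∎

### Conclusion of the proof

Since $T$ and $R$ are arbitrary in Lemma 2, the map $S(t,s)$ is defined on $X_s$ for all $t\ge s$.

**Invariance, regularity and dimension.** By uniqueness of solutions, $S(t,s)=\psi_{t-s}$ on $\mathbb R^2$. Hence $S(t,s)K=K$ by Lemma 1. For $(a,b)\in\mathbb R^2$ and every $t$,
$$\|(a,b)\|_{X_t}=\|(a,b)\|_{Y_t}=|a|+|b| .$$
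So $K$ is compact in $X_t$, the constant family $K$ is pullback-bounded, and (b) follows from $K\subset D$. A bounded subset of a plane is covered by $O(\varepsilon^{-2})$ balls of radius $\varepsilon$, which gives (c).

**Attraction.** Fix $T$ and a pullback-bounded family $\mathcal B$. Let $s_n\to-\infty$ with $s_n\le T$, and let $z_n\in\mathcal B(s_n)$. It suffices to show that a subsequence of $S(T,s_n)z_n$ converges in $X_T$ to a point of $K$.

Write the solution with data $z_n$ at time $s_n$ as $m_n+w_n$. Lemma 2 applies with a constant $C$ independent of $n$. By (3) and (6),
$$\|(w_n(T),\partial_tw_n(T))\|_{X_T}\le(1+2e^{-HT})\,N_{w_n}(T)^{1/2}\to0 .$$

Also by (6), the functions $m_n,m_n',m_n''$ are bounded on $[s_n,T]$, uniformly in $n$. By the Arzelà–Ascoli theorem and a diagonal argument, a subsequence of $m_n$ converges in $C^1_{\rm loc}((-\infty,T])$ to a function $y$ with $|y|+|y'|\le C$.

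The last estimate in (6) shows that $m_n''\to-Hy'-\varphi(y)$ locally uniformly along this subsequence. So $y$ is a bounded solution of (2) on $(-\infty,T]$. By Lemma 1 it extends to a bounded solution on $\mathbb R$. Therefore, along the subsequence,
$$S(T,s_n)z_n\to(y(T),y'(T))\in K .$$
Thus $K$ is a global attractor.

**Uniqueness.** Let $\mathcal A'$ be another pullback-bounded global attractor. Then
$$\operatorname{dist}_{X_t}(\mathcal A'(t),K)=\operatorname{dist}_{X_t}(S(t,s)\mathcal A'(s),K)\to0\qquad(s\to-\infty),$$
so $\mathcal A'(t)\subset K$. Exchanging the two families gives equality.

**Absorbers.** The function $\mathcal E_t$ is continuous on $X_t$ and equals $\mathcal E_0$ on $K$. If $R>\max_K\mathcal E_0$, then $\{\mathcal E_t\le R\}$ is a neighbourhood of the compact set $K$. These sets form a pullback-bounded family, so by attraction they form an absorber.

Now let $\mathbb A$ be any absorber. It is attracted by the closed set $K$, so $\omega_{\mathbb A}(t)\subset K$. It also absorbs the invariant family $K$, so $K\subset\mathbb A(s)$ for all $s$. Hence $K=S(t,s)K\subset S(t,s)\mathbb A(s)$ for all $s\le t$, and so $K\subset\omega_{\mathbb A}(t)$. This proves (a) and completes the proof of Theorem B. ∎

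## 4. A consequence and two remarks

**Corollary.** *Under (V), the attractor is a single point if and only if $V$ has exactly one critical point.*

*Proof.* We have $Z\times\{0\}\subset K\subset D$. If $Z=\{a\}$, then $a$ is the unique minimizer of $V$, so $D=\{(a,0)\}$. The first inclusion gives the converse. ∎

This settles the case left open in [1, Remark 5.1], namely whether the attractor is trivial for the nonconvex potentials
$$V(y)=\tfrac12y^2-\tfrac14y^4+\tfrac\alpha6y^6,\qquad\tfrac14<\alpha<\tfrac9{20}.$$
Here $\varphi(y)=y(1-y^2+\alpha y^4)$ vanishes only at $0$, so $\mathcal A(t)=\{0\}$.

**Remark 1 (the explicit absorbing radius).** Theorem B(a) also covers the particular radius chosen in [1]. That radius is $R_{\mathbb A}=1+16\kappa$, where $\kappa=(c_0+b_1)/\min\{qb_0,1\}$. The constants $b_0>0$ and $b_1,c_0\ge0$ are chosen there so that
$$y\varphi(y)\ge V(y)-c_0,\qquad V(y)\ge b_0|y|^q-b_1.$$
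The first inequality gives $\max_ZV\le c_0$. Hence $\frac12b^2+b_0|a|^q\le c_0+b_1$ for $(a,b)\in D$. Young's inequality $a^2\le\frac2q|a|^q+1-\frac2q$ then gives, on $D$,
$$\mathcal E_0(a,b)<1+\tfrac4q|a|^q+b^2\le1+4\kappa\le R_{\mathbb A}.$$

**Remark 2 (scope).** The attractor of [1] contains no spatially localized state for any admissible potential, so it contains no oscillon. This reflects the choice of basin: pullback-bounded data become flat as $s\to-\infty$. Like Theorem A, Theorem B says nothing about the limit $t\to+\infty$ at a fixed initial time.

## References

1. F. Di Plinio, G. S. Duane, R. Temam, *Time-dependent attractor for the oscillon equation*, Discrete Contin. Dyn. Syst. 29 (2011), 141–167. Numbering refers to arXiv:1009.2529.
2. F. Di Plinio, G. S. Duane, R. Temam, *The 3-dimensional oscillon equation*, Boll. Unione Mat. Ital. (9) 5 (2012), 19–54; arXiv:1307.1777.
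3. M. Conti, V. Pata, R. Temam, *Attractors for processes on time-dependent spaces. Applications to wave equations*, J. Differential Equations 255 (2013), 1254–1277; arXiv:1209.5885.
4. F. D. M. Bezerra, R. N. Figueroa-López, M. J. D. Nascimento, *Fractional oscillon equations; solvability and connection with classical oscillon equations*, arXiv:2006.03192.
5. E. Conway, D. Hoff, J. Smoller, *Large time behavior of solutions of systems of nonlinear reaction-diffusion equations*, SIAM J. Appl. Math. 35 (1978), 1–16.
6. R. Willie, *Large diffusivity finite-dimensional asymptotic behaviour of a semilinear wave equation*, J. Appl. Math. 2003, no. 8.
7. J. K. Hale, *Asymptotic Behavior of Dissipative Systems*, American Mathematical Society, 1988.
8. L. Markus, *Asymptotically autonomous differential systems*, in Contributions to the Theory of Nonlinear Oscillations III, Princeton University Press, 1956, 17–29.
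9. A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.
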